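# A short proof of the classification of large non-trivial $t$-intersecting families of subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Lv, Wang and Zhou classified the large maximal non-trivial $t$-intersecting families of $k$-subspaces of $\mathbb F_q^n$ for $n\ge 2k+t+\min\{4,2t\}$, and deduced a Hilton–Milner theorem. We give short, self-contained proofs of both results, for every $q$ and in a slightly larger range of $n$. The main step shows that a large family has many $t$-covers of dimension $t+1$. It needs neither maximality nor any structural information about the family.

## 1. Introduction

Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$. An *$m$-space* is an $m$-dimensional subspace of $V$. We write ${m\brack r}$ for the Gaussian binomial coefficient, $[m]=(q^m-1)/(q-1)$, and ${W\brack r}$ for the set of $r$-spaces contained in $W$.

A family $\mathcal F\subseteq{V\brack k}$ is *$t$-intersecting* if $\dim(F\cap G)\ge t$ for all $F,G\in\mathcal F$. It is *non-trivial* if no $t$-space lies in all its members, and *maximal* if it lies in no larger $t$-intersecting subfamily of ${V\brack k}$.

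Throughout, $t\ge1$, $d:=k-t\ge2$, and
$$
n\ge 2k+t+2,\quad\text{with strict inequality if } q=2 \text{ and } t\ge 2. \tag{H}
$$
For $0\le j\le d$, let $N_j={n-t-j\brack d-j}$. This is the number of $k$-spaces containing a given $(t+j)$-space. Put
$$
f=[d]N_1-q{d\brack 2}N_2 .
$$

We use three constructions, in which $F$ ranges over ${V\brack k}$.

* For $X\subset C$ of dimensions $t$ and $k+1$, let
$$\mathcal H_1(X,C)=\{F: X\subseteq F,\ F\cap C\ne X\}\cup{C\brack k}.$$
* For $X\subset M\subset C$ of dimensions $t$, $k$ and $c>k$, let $\mathcal H_2(X,M,C)=\mathcal A\cup\mathcal B\cup\mathcal C$, where
$$
\begin{aligned}
\mathcal A&=\{F: X\subseteq F,\ F\cap M\neq X\},\\
\mathcal B&=\{F: F\cap M=X,\ C\subseteq F+M\},\\
\mathcal C&=\{F: F\subseteq C,\ X\not\subseteq F,\ \dim(F\cap M)=k-1\}.
\end{aligned}
$$
* For a $(t+2)$-space $Z$, let $\mathcal H_3(Z)=\{F:\dim(F\cap Z)\ge t+1\}$.

These are the families of [2]. Indeed, in $\mathcal B$ the condition $C\subseteq F+M$ is equivalent to $\dim(F\cap C)=c-k+t$, and in $\mathcal C$ the condition $X\not\subseteq F$ is equivalent to $\dim(F\cap X)=t-1$.

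**Theorem 1.** *Assume (H). Let $\mathcal F\subseteq{V\brack k}$ be a maximal non-trivial $t$-intersecting family with $|\mathcal F|\ge f$. Then one of the following holds:*

1. *$\mathcal F=\mathcal H_2(X,M,C)$ for some $X,M,C$ with $c\in\{k+1,\dots,2k-t,\,n\}$;*
2. *$\mathcal F=\mathcal H_3(Z)$ for some $Z$, and $t\ge k/2-1$.*

**Theorem 2.** *Assume (H). Let $\mathcal F\subseteq{V\brack k}$ be a non-trivial $t$-intersecting family.*

1. *If $t\le k/2-1$, then*
$$|\mathcal F|\le h_1:=N_0-q^{d(d+1)}{n-k-1\brack d}+q^{d+1}[t],$$
*with equality if and only if $\mathcal F$ is some $\mathcal H_1(X,C)$.*
2. *If $t>k/2-1$, then*
$$|\mathcal F|\le h_3:=[t+2]N_1-q[t+1]N_2,$$
*with equality if and only if $\mathcal F$ is some $\mathcal H_3(Z)$, or $(t,k)=(1,3)$ and $\mathcal F$ is some $\mathcal H_1(X,C)$.*

### Previous work

Both theorems are due to Cao, Lv, Wang and Zhou [2] under the hypothesis $n\ge 2k+t+\min\{4,2t\}$, which implies (H). The case $t=1$ of Theorem 2 was proved earlier by Blokhuis et al. [1]. D'haeseleer [3] independently obtained similar Hilton–Milner results for $q\ge3$.

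The range of Theorem 2 was extended in [6, 7, 8]. Liu, Lv, Wang and Wen [5] recently proved it for all $n\ge 2k+1$. They combine $t$-covers with a peeling procedure, whose vector space version was developed by Ihringer and Kupavskii [4]. These extensions concern families of maximum size, rather than all maximal families of size at least $f$. We do not recover their range of $n$.

### What is new

The contribution is the proof. The hypothesis (H) is also slightly weaker than that of [2] when $t\ge2$.

The proof in [2] first describes the possible configurations of smallest $t$-covers and then bounds $|\mathcal F|$ separately for each. It imports a bound from [1] for $t=1$, and treats several small values of $q$, $k$ and $n$ individually. Our proof differs in three ways.

* **One counting statement replaces these bounds** (Proposition 5). When there is no $t$-cover of dimension $t+1$, we choose a $t$-space of maximum degree and a smallest $t$-cover *not containing it*. This settles all $t$-covering numbers above $t+1$ in a few lines, for all $t$ and $q$.
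* **One argument identifies all the families $\mathcal H_2$**, including $\mathcal H_1$, by taking an intersection and a sum of subspaces.
* **Three comparisons give Theorem 2.** Two of them use nested copies of the constructions, so that most members cancel. They replace the inequalities of [2, Section 2].

The $t$-cover method comes from [1, 2], and [1] already uses a second cover to sharpen the count. Lemma 3 below is the standard branching argument, in the form found in [5, Section 2]. The opening step of the proof of Theorem 1 and the double count in Step 1 of Section 4 follow [2]. All of these are proved here.

We assume only linear algebra and basic facts on Gaussian coefficients: the $q$-Pascal rule, the bounds $[m]<2q^{m-1}$ and ${m\brack r}\ge q^{r(m-r)}$, and the following count. In an $m$-dimensional space, the number of $r$-dimensional subspaces meeting a given $l$-dimensional subspace trivially is
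$$
q^{lr}{m-l\brack r}. \tag{1}
$$

## 2. A large family has many small covers

Let $\mathcal F\subseteq{V\brack k}$ be a non-trivial $t$-intersecting family. A *cover* is a subspace $T$ with $\dim(T\cap F)\ge t$ for all $F\in\mathcal F$. Every member of $\mathcal F$ is a cover. By non-triviality, every cover has dimension at least $t+1$.

For $\mathcal G\subseteq\mathcal F$ and a subspace $S$, write $\mathcal G_S=\{F\in\mathcal G:S\subseteq F\}$. Put
$$
b=[d+1],\qquad a_r={t+r\brack t}.
$$

**Lemma 3.** *Let $\mathcal G\subseteq\mathcal F$, and let $T$ be a cover of dimension $t+r$.*

*(a) $|\mathcal G|\le\sum_Y|\mathcal G_Y|$, where $Y$ runs over the $a_r$ $t$-spaces in $T$.*

*(b) If $\dim(S\cap T)<t$, then $|\mathcal G_S|\le[r+1]\,|\mathcal G_{S'}|$ for some subspace $S'$ of dimension $\dim S+1$.*

*(c) Let $0\le i\le j\le d$. If no member of $\mathcal G$ contains a cover of dimension less than $t+j$, then $|\mathcal G_S|\le b^{j-i}N_j$ for every $(t+i)$-space $S$.*

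*Proof.* (a) Every member contains a $t$-space of $T$.

(b) Choose an $(r+1)$-space $D\subseteq T$ with $D\cap S=0$. Every member $F$ meets $D$ non-trivially, since $\dim(F\cap T)+\dim D>\dim T$. So every member of $\mathcal G_S$ contains $S+P$ for one of the $[r+1]$ one-dimensional subspaces $P$ of $D$.

(c) Use downward induction on $i$, the case $i=j$ being clear. If $i<j$ and $\mathcal G_S\neq\emptyset$, then $S$ is not a cover. Hence $\dim(S\cap G)<t$ for some $G\in\mathcal F$. Apply (b) to the cover $G$, for which $r=d$. ∎

The next lemma contains all the arithmetic needed for Theorem 1. We measure sizes in the unit
$$U=q^{n-t-2}N_2.$$

**Lemma 4.** *We have*
$$
b^2N_2<U,\qquad a_1b^2N_2<3U,\qquad a_2b^2N_2<7U,\qquad a_rb^rN_r<2U\quad(3\le r\le d), \tag{2}
$$
$$
f>[d-1]N_1+1.9\,U,\qquad f>N_1+3.5\,U,\qquad f>a_2[3]\,bN_2. \tag{3}
$$

*Proof.* Write $U=sq^{2d}N_2$, where $s=q^{n-2k+t-2}$. Hypothesis (H) gives $s\ge q^{2t}\ge4$, and $s\ge2q^{2t}$ if $q=2$ and $t\ge2$. Hence
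$$
a_1=[t+1]\le\tfrac34s,\qquad a_2\le\tfrac74s .
$$
To see the second bound, note that $a_2=[3]\le\frac74q^2$ if $t=1$. If $t\ge 2$, use $a_2<q^{2t}\cdot\frac{q^3}{(q^2-1)(q-1)}$, where the fraction is $\frac83$ for $q=2$ and at most $\frac{27}{16}$ for $q\ge3$. Since $b^2N_2<4q^{2d}N_2=4U/s$, the first three bounds in (2) follow.

For $0\le j<d$ we have
$$
\frac{N_j}{N_{j+1}}=\frac{[n-t-j]}{[d-j]}>q^{n-k}. \tag{4}
$$
As $n\ge 2k+3$, for $2\le r<d$ this gives
$$
\frac{a_{r+1}b^{r+1}N_{r+1}}{a_rb^rN_r}
=\frac{q^{t+r+1}-1}{q^{r+1}-1}\cdot b\cdot\frac{N_{r+1}}{N_r}
<\tfrac87q^t\cdot2q^d\cdot q^{k-n}\le\tfrac27 .
$$
This proves the last bound in (2).

The term subtracted in $f$ satisfies $q{d\brack2}N_2<q^{2d}N_2/3\le U/12$. By (4) and $n-t-1\ge7$,
$$
q^{d-1}N_1>qU\ge2U,\qquad [d-1]N_1=[n-t-1]N_2>0.99\,\frac{q}{q-1}\,U. \tag{5}
$$
Now $[d]=[d-1]+q^{d-1}=1+q[d-1]$ and $q^2/(q-1)\ge4$. So (5) gives the first two bounds in (3).

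For the last bound, if $d\ge3$ then $b>2[3]$, so $a_2[3]bN_2<3.5\,U<f$. If $d=2$, then $b=[3]\le\frac74q^2$, so $a_2[3]bN_2\le(\frac74)^3U<5.5\,U$. In this case (5) and $q(q+1)/(q-1)\ge6$ give $f>5.94\,U-U/12>5.5\,U$. ∎

**Proposition 5.** *If $|\mathcal F|\ge f$, then $\mathcal F$ has more than $[d-1]$ covers of dimension $t+1$.*

*Proof.* Suppose there are $p\le[d-1]$ such covers. We show that $|\mathcal F|<f$.

Let $\mathcal R$ be the set of members containing none of them, so that $|\mathcal F|\le pN_1+|\mathcal R|$. For every $t$-space $Y$, Lemma 3(b) and Lemma 3(c) with $j=2$ give
$$
|\mathcal R_Y|\le b^2N_2, \tag{6}
$$
$$
|\mathcal R_Y|\le[r+1]\,bN_2\quad\text{if some cover of dimension } t+r\text{ does not contain }Y. \tag{7}
$$
We combine these with Lemma 3(a) and Lemma 4.

*Case $p=1$.* Summing (6) over the $t$-spaces in the unique cover of dimension $t+1$ gives $|\mathcal R|\le a_1b^2N_2<3U$. So $|\mathcal F|<N_1+3U<f$.

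*Case $p\ge2$.* Here $d\ge3$, so $b\ge[4]\ge5\cdot[2]$. Take distinct covers $T,T'$ of dimension $t+1$. At most one $t$-space of $T$ lies in $T'$, and (7) applies to all the others with $r=1$. Thus
$$
|\mathcal R|\le b^2N_2+a_1[2]\,bN_2<U+\tfrac35U .
$$
So $|\mathcal F|<[d-1]N_1+1.6\,U<f$.

*Case $p=0$.* Here $\mathcal R=\mathcal F$. Choose a $t$-space $Y$ with $|\mathcal F_Y|$ maximum. Let $t+r$ be the least dimension of a cover not containing $Y$. Some member of $\mathcal F$ is such a cover, so $2\le r\le d$.

If $r=2$, then (7) and the choice of $Y$ give
$$|\mathcal F|\le a_2|\mathcal F_Y|\le a_2[3]\,bN_2<f.$$

Suppose $r\ge3$. Every cover of dimension less than $t+r$ contains $Y$, so no member of $\mathcal F\setminus\mathcal F_Y$ contains such a cover. Applying Lemma 3(a) and (c) to $\mathcal F\setminus\mathcal F_Y$, we get
$$
|\mathcal F|=|\mathcal F_Y|+|\mathcal F\setminus\mathcal F_Y|\le b^2N_2+a_rb^rN_r<3U<f. \qquad ∎
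$$

## 3. Proof of Theorem 1

We need two consequences of the modular law. Let $X$ be a $t$-space.

If $\dim(G\cap X)=t-1$ and $S\supseteq X$, then $S\cap(X+G)=X+(S\cap G)$ has dimension $\dim(S\cap G)+1$. Hence
$$
\dim(S\cap G)\ge t\iff S\cap(X+G)\ne X. \tag{8}
$$
If $M$ is a hyperplane of a subspace $L$ and $F\cap M=X$, then $(F+M)\cap L=M+(F\cap L)$. Hence
$$
F\cap L\ne X\iff L\subseteq F+M. \tag{9}
$$

**The constructions are $t$-intersecting.** This is clear for $\mathcal H_3$. In $\mathcal H_2$, the members of $\mathcal A\cup\mathcal B$ share $X$, and two members of $\mathcal C$ meet inside $M$ in dimension at least $k-2\ge t$. If $G\in\mathcal C$, then $M$ is a hyperplane of $X+G\subseteq C$. So (8) and (9) show that $G$ meets every member of $\mathcal A\cup\mathcal B$ in dimension at least $t$. Finally, (9) with $L=C$ shows that
$$
\mathcal H_2(X,M,C)=\mathcal H_1(X,C)\quad\text{if }c=k+1. \tag{10}
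$$

Now let $\mathcal F$ be as in Theorem 1. By maximality, it suffices to show that $\mathcal F$ is contained in one of the listed families.

Any two covers $T,T'$ of dimension $t+1$ satisfy $\dim(T\cap T')\ge t$. Indeed, as $n\ge k+t+1$, there is a $k$-space $F$ with $F\cap(T+T')=T$. It contains the cover $T$, so it belongs to $\mathcal F$ by maximality. Hence $\dim(T\cap T')=\dim(F\cap T')\ge t$.

By Proposition 5 there are distinct covers $T_1,T_2$ of dimension $t+1$. Put $X=T_1\cap T_2$ and $Z=T_1+T_2$. These have dimensions $t$ and $t+2$.

**Case 1: some cover $T_3$ of dimension $t+1$ does not contain $X$.** Consider any subspace that meets both $T_1$ and $T_2$ in dimension at least $t$ and does not contain $X$. It meets $Z$ in dimension at least $2t-(t-1)=t+1$. Therefore $T_3\subseteq Z$ and $\mathcal F\setminus\mathcal F_X\subseteq\mathcal H_3(Z)$. For $F\in\mathcal F_X$ we have $F\cap Z\supseteq X+(F\cap T_3)\supsetneq X$. Thus $\mathcal F\subseteq\mathcal H_3(Z)$.

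Moreover, $[d-1]N_1<f\le|\mathcal H_3(Z)|\le[t+2]N_1$ by (3). So $d\le t+2$, that is, $t\ge k/2-1$.

**Case 2: every cover of dimension $t+1$ contains $X$.** The family $\mathcal G=\mathcal F\setminus\mathcal F_X$ is non-empty. Each $G\in\mathcal G$ has $\dim(G\cap X)=t-1$, because $X$ is a hyperplane of the cover $T_1$. Put
$$
K=\bigcap_{G\in\mathcal G}(X+G),\qquad C=\sum_{G\in\mathcal G}(X+G).
$$
By (8), the covers of dimension $t+1$ are exactly the $(t+1)$-spaces between $X$ and $K$. There are $[\dim K-t]$ of these, so $\dim K\ge k$ by Proposition 5. Choose a $k$-space $M$ with $X\subset M\subseteq K$.

If $G\in\mathcal G$, then $G$ and $M$ are distinct hyperplanes of $X+G\subseteq C$, so $G\in\mathcal C$. If $F\in\mathcal F_X$, then either $F\in\mathcal A$ or $F\cap M=X$. In the latter case (8) and (9) give $X+G\subseteq F+M$ for all $G\in\mathcal G$, so $F\in\mathcal B$. Hence $\mathcal F\subseteq\mathcal H_2(X,M,C)$.

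If $\dim C\le 2k-t$, we are done. Otherwise $\mathcal B=\emptyset$, since $F\cap M=X$ implies $\dim(F+M)=2k-t$. Then $\mathcal F\subseteq\mathcal H_2(X,M,V)$. ∎

## 4. Proof of Theorem 2

By (1), $\mathcal H_1(X,C)$ has $N_0-q^{d(d+1)}{n-k-1\brack d}$ members containing $X$. It has $[k+1]-[d+1]=q^{d+1}[t]$ other members, so $|\mathcal H_1|=h_1$. Also $|\mathcal H_3|=[t+2](N_1-N_2)+N_2=h_3$. Both families contain all hyperplanes of some $(k+1)$-space, so both are non-trivial.

Let $\mathcal F$ be a non-trivial $t$-intersecting family of maximum size. It is then maximal.

**Step 1: $h_1>[d]N_1$.** Let $\dim C=k+1$. A $k$-space $F\supseteq X$ with $\dim(F\cap C)=t+j$ contains $[j]$ of the $(t+1)$-spaces between $X$ and $C$, and ${j\brack2}$ of the $(t+2)$-spaces between them. The quantity $[j]-q{j\brack2}$ is $0$ for $j=0$ and at most $1$ for $j\ge1$. Summing it over all $F\supseteq X$ gives
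$$
h_1\ge[d+1]N_1-q{d+1\brack2}N_2>[d]N_1 .
$$
The last inequality holds because $q{d+1\brack2}N_2<q^{2d+2}N_2<q^dN_1$ by (4). In particular $|\mathcal F|\ge h_1>f$, so $\mathcal F$ is one of the families in Theorem 1.

**Step 2: $\mathcal F$ is some $\mathcal H_1$ or some $\mathcal H_3$.** Suppose $\mathcal F=\mathcal H_2(X,M,C)$. If $c=k+1$, use (10). If $d=2$ and $c=n$, then $\mathcal F=\mathcal H_3(M)$ by the definitions. It remains to exclude the cases $d\ge3$, $c\ge k+2$ and $d=2$, $c=k+2$.

Choose $M\subset C_1\subset C_2\subseteq C$ with $\dim C_i=k+i$, and let $\mathcal F'=\mathcal H_2(X,M,C_1)=\mathcal H_1(X,C_1)$. Every member of $\mathcal F\setminus\mathcal F'$ lies in $\mathcal C$, so it is a hyperplane of a $(k+1)$-space between $M$ and $C$. Hence
$$
|\mathcal F\setminus\mathcal F'|\le[c-k][k+1]<q^{c+1}.
$$
On the other hand, $\mathcal F'\setminus\mathcal F$ contains every $k$-space $F$ with $F\cap M=X$ such that $F+M$ contains $C_1$ but not $C_2$. By (1), there are $q^{d-1}{n-k-2\brack d-1}$ choices for $F+M$, and then $q^{d^2}$ choices for $F$. Hence
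$$
|\mathcal F'\setminus\mathcal F|\ge q^{d^2+d-1}{n-k-2\brack d-1}\ge q^{\,d+(d-1)(n-k)}.
$$
The last exponent is at least $n+1$ if $d\ge3$, and at least $k+3$ if $d=2$. In both cases it is at least $c+1$. So $|\mathcal F'|>|\mathcal F|$, a contradiction.

**Step 3: comparing $h_1$ and $h_3$.** If $t\le k/2-1$, then $d\ge t+2$, and Step 1 gives $h_3\le[t+2]N_1\le[d]N_1<h_1$. This proves part 1.

Now let $t>k/2-1$, that is, $d\le t+1$. Choose $X\subset Z\subset C$ of dimensions $t$, $t+2$ and $k+1$. We compare $\mathcal H_1=\mathcal H_1(X,C)$ with $\mathcal H_3=\mathcal H_3(Z)$. Put
$$
P=q^{d-1}{n-t-3\brack d-1},\qquad Q={n-t-3\brack d-2},\qquad\text{so that}\quad P+Q={n-t-2\brack d-1}.
$$

First count the members not containing $X$. In $\mathcal H_1$ there are $q^{d+1}[t]$ of them. In $\mathcal H_3$ each of them meets $Z$ in one of the $q^2[t]$ hyperplanes of $Z$ not containing $X$. By (1), each such hyperplane accounts for $q^{d-1}(P+Q)$ members.

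Every member of $\mathcal H_3$ containing $X$ lies in $\mathcal H_1$. The other members of $\mathcal H_1$ containing $X$ are the $F$ with $F\cap Z=X\ne F\cap C$. Each contains one of the $[d+1]-[2]=q^2[d-1]$ spaces $T$ of dimension $t+1$ with $X\subset T\subset C$ and $T\not\subseteq Z$. For $F\supseteq T$, the condition $F\cap Z=X$ says that $F/T$ meets the two-dimensional space $(Z+T)/T$ trivially. By (1), there are $q^{d-1}P$ such $F$. Altogether,
$$
h_3-h_1\ \ge\ q^{d+1}\Big(\big([t]-[d-1]\big)P+[t]\,(Q-1)\Big). \tag{11}
$$
If $d=2$, then $Z$ is a hyperplane of $C$, so $T=F\cap C$ is unique and equality holds in (11).

Both summands in (11) are non-negative. The second is positive if $d\ge3$, and the first is positive if $d=2$ and $t\ge2$. Hence $h_3>h_1$ unless $(t,k)=(1,3)$, in which case $h_3=h_1$. This proves part 2. ∎

**Remark.** The hypothesis of Theorem 1 cannot be weakened to $n\ge2k+t$. Let $k=t+2$ and $n=2k+t$, and take $\mathcal F={W\brack k}$ with $\dim W=k+2$. A subspace $S$ is a cover exactly when $\dim(S\cap W)\ge k$. So $\mathcal F$ is a maximal non-trivial $t$-intersecting family. Unlike the families in Theorem 1, it has no cover of dimension $t+1$. Yet
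$$|\mathcal F|={k+2\brack2}\ge q^{2k}+q^{2k-1}>(q+1)[2k-1]>f.$$
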